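\documentclass[oneside,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sL}{\mathcal L}
\newcommand{\sF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}

\title[Unequal diffusions in quadratic systems]{Unequal diffusions create shocks in quadratic systems of Bensoussan--Frehse type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
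\begin{abstract}
The global theory of quadratic Bellman systems and Markovian BSDE systems assumes that all equations share one diffusion operator. We prove that this assumption cannot be relaxed, however slightly. Given any two distinct diffusion constants, we construct three heat equations on the line, coupled through a smooth generator of Bensoussan--Frehse type, whose smooth solution stays bounded and forms a jump in finite time. No global weak solution exists, although the same generator and data give a global H\"older solution for equal diffusions. Two equations suffice when the ratio of the constants is large. The proof builds two bounded caloric functions, for different diffusivities, which have no common Fatou point on a Weierstrass curve.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Diagonal systems of quadratic growth}
We study systems of the form
\begin{equation}\label{equ:sys}
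 \partial_t u^i+\tfrac12 a_i:D^2u^i+f^i(t,x,u,Du)=0,\qquad u^i(T,\cdot)=g^i,\qquad i=1,\dots,N,
\end{equation}
where the generator $f$ grows quadratically in $Du$. When $a_1=\dots=a_N$, this is the analytic form of a Markovian system of backward stochastic differential equations (BSDE). It covers stochastic differential games, incomplete-market equilibria and the harmonic map flow.

A bounded solution of a scalar equation of this kind is H\"older continuous \cite{LSU68}. For systems this is false \cite{CDY92}, and the search for the right hypotheses is a long-standing problem \cite{Pen99,FdR11}. Struwe \cite{Str81} proved regularity under a smallness condition. Bensoussan and Frehse \cite{BF02} found an algebraic condition on $f$, recalled below as (BF), under which no smallness is needed. Xing and \v Zitkovi\'c \cite{XZ18} traced both results to the existence of a Lyapunov function and built a global theory on it. Later work treats elliptic systems \cite{BBF15}, quasilinear systems \cite{Jac22}, and several non-Markovian classes \cite{HT16,JZ22,FHT24,FHT26}.

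In all of these papers, every equation has the same second-order part. The condition (BF) itself makes no reference to that fact: it is a list of growth bounds, one for each equation. It is therefore natural to ask whether regularity comes from (BF) alone, with the common operator serving only to make It\^o's formula available. The question arises, for instance, as soon as the agents in a Bellman system use different values of the volatility.

\subsection{Contributions: the main result}
We show that the answer is no, even for constant coefficients in one space dimension. Let $a_i=\sigma_i^2$, where $\sigma_2\ne\sigma_3$ may be arbitrarily close. Theorem \ref{thm:main} gives smooth data and a smooth generator with
\[
 |f^1|\le C|u^1_x|\,(|u^2_x|+|u^3_x|),\qquad |f^2|+|f^3|\le C|u^1_x|^2,
\]
for which the solution stays bounded while $u^1$ develops a jump. The local energy becomes infinite, so there is no global weak solution. With equal diffusions, the same data produce a global H\"older solution. It follows that, for $N\ge3$, a family of constant diffusion matrices has the regularity property of \cite{BF02,XZ18} under every labeling if and only if the matrices coincide (Corollary \ref{cor:char}). For a large ratio of diffusions we give an example with $N=2$, the smallest possible number.

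Diffusion is known to cause blow-up in reaction--diffusion systems; see \cite{MNY98,PS97} and, for equal diffusions, \cite{QS26}. There the solution becomes unbounded. Here it does not, and what fails is the passage from boundedness to continuity. We know of no earlier example of this under (BF).

\subsection{Contributions: the mechanism}
The first component is a sharp monotone front along a Weierstrass curve $\gamma$. Inside the front $u^1_x$ is large, so the other components can be given any bounded values there. Outside, they are caloric, and their gradients supply a drift which keeps the diffusion associated with $u^1$ away from $\gamma$. This prevents the front from spreading, provided that near \emph{every} point of $\gamma$ some component oscillates at a positive proportion of all scales.

For one operator this is ruled out by Fatou's theorem, since bounded caloric functions converge at almost every boundary point for caloric measure. For two operators, the two caloric measures can be mutually singular, and each function can oscillate where the other converges.

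Singular caloric measures on $\frac12$-H\"older curves go back to Kaufman and Wu \cite{KW80}; see also \cite{FK81}. We need a quantitative two-operator version, which we prove from scratch. We also use the counting argument of Pliss \cite{Pli72} and an occupation estimate of Krylov's type \cite{Kry80}.

The result marks a limit of the existing theory. It does not settle the general existence problem for a common diffusion, and Remark \ref{rem:scope} lists the cases that it leaves open.

\subsection{Structure of the paper}
Section 2 states the results. Section 3 contains the construction for three equations, and Section 4 contains the remaining proofs.

\subsection{Notation and conventions}
Data are prescribed at time $T$, so singularities form as $t\downarrow0$. We write $z^i$ for the $i$-th row of $z\in\R^{N\times d}$. For $d=1$ we put $a_i=\sigma_i^2$ with $\sigma_i>0$, and $\sL_i=\partial_t+\frac12\sigma_i^2\partial_x^2$. The letter $W$ denotes a standard Brownian motion. We fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Constants $C,c>0$ may change from line to line. They depend only on the $\sigma_i$ and on parameters which have already been fixed.

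\section{Main results}

\subsection{The setup}
The $a_i$ are constant, symmetric, positive definite $d\times d$ matrices.

\begin{definition}
A continuous generator $f$ satisfies \textbf{condition (BF)} if
\[
 |f^i(t,x,y,z)|\le C|z^i||z|+C\Big(1+\sum_{j\le i}|z^j|^2\Big),\qquad i=1,\dots,N.
\]
A \textbf{classical solution} of \eqref{equ:sys} is a bounded solution in $C^{1,2}((0,T]\times\R^d)$. A \textbf{weak solution on} $[t_0,T]$ is a bounded function with $Du\in L^2_{loc}([t_0,T]\times\R^d)$ which satisfies \eqref{equ:sys}, including the terminal condition, in the sense of distributions.
\end{definition}

The two terms in (BF) are the quadratic-linear and quadratic-triangular terms of \cite[Definition 2.10]{XZ18}. The known positive result reads as follows.

\begin{theorem}[Common diffusion; \cite{BF02,XZ18}]\label{thm:common}
If $a_1=\dots=a_N$ and $f$ satisfies (BF), then every classical solution extends to a locally H\"older continuous weak solution on $[0,T]$.
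\end{theorem}

\subsection{Formation of shocks}

\begin{theorem}[Unequal diffusions]\label{thm:main}
There is an absolute constant $c_*>0$ with the following property. Let $d=1$, and suppose that either
\[
 N=3\ \text{ and }\ \sigma_2\ne\sigma_3,\qquad\text{or}\qquad N=2\ \text{ and }\ \sigma_1\le c_*\sigma_2 .
\]
Then there exist $T>0$, a smooth $g$ with bounded derivatives and $|g^i|\le1$, and a generator $f\in C^\infty([0,T]\times\R\times\R^N\times\R^N)$ with
\begin{equation}\label{equ:struct}
 |f^1|\le C|z^1|\sum_{\alpha\ge2}|z^\alpha|,\qquad |f^\alpha|\le C|z^1|^2\,\one_{\{|y^\alpha|\le2\}}\quad(\alpha\ge2),
\end{equation}
such that the following statements hold.
\begin{enumerate}
\item The system \eqref{equ:sys} has a smooth classical solution $u$ with $|u^i|\le1$. For each $t_0>0$, it is the only weak solution on $[t_0,T]$.
\item The function $u^1$ is nondecreasing in $x$. There are a continuous $\gamma:[0,T]\to\R$ and a constant $R_0$ such that
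\begin{equation}\label{equ:jump}
 u^1(t,\gamma(t)-R_0t)\le\tfrac14,\qquad u^1(t,\gamma(t)+R_0t)\ge\tfrac34,\qquad 0<t\le T.
\end{equation}
Moreover, $u^1_x\notin L^2_{loc}([0,T]\times\R)$. Thus $u$ has no continuous extension to $t=0$, and \eqref{equ:sys} has no weak solution on $[0,T]$.
\item If all the $\sigma_i$ are replaced by a common positive value, then the system with the same $f$ and $g$ has a locally H\"older continuous weak solution on $[0,T]$.
\end{enumerate}
\end{theorem}

\subsection{A characterization}
Call $(a_1,\dots,a_N)$ \textbf{regular} if, for every $T$ and every smooth $f$ satisfying (BF), every classical solution of \eqref{equ:sys} extends continuously to $t=0$. Since (BF) depends on the order of the equations, so might this property.

\begin{corollary}\label{cor:char}
Let $d\ge1$ and $N\ge3$. All permutations of $(a_1,\dots,a_N)$ are regular if and only if $a_1=\dots=a_N$.
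\end{corollary}

\begin{remark}\label{rem:scope}\
\begin{enumerate}
\item The generator, and the constant in \eqref{equ:struct}, depend on the $\sigma_i$. Multiplying the components by constants makes the constant equal to $1$, at the price of large data.
\item No choice of a Lyapunov function, or of any other device, can give a local energy estimate for this class, since that estimate is false.
\item The construction uses both terms of (BF). We do not decide the purely quadratic-linear case. Nor do we decide the case in which only $a_1$ differs from the other matrices, beyond the range covered by Theorem \ref{thm:main}.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:main} for three equations}

Here $N=3$ and $\alpha\in\{2,3\}$. We prove parts (1) and (2); part (3) is in Section \ref{sse:common}. The parameters are chosen in the order
\[
 \eps,\quad \lambda,\quad \kappa,\quad R,\quad q,\quad \ell,\quad \eta,\quad (B,h_0),\quad (k_1,R_0).
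\]
We argue to the right of a curve built from $\vp(s)=\pm\eps\cos(2\pi s)$, and choose the parameters so that they work for both signs. The reflection $x\mapsto-x$ then gives the corresponding statements to the left of the curve.

\subsection{The front}

\begin{lemma}\label{lem:cell}
Let $\sigma>0$. For small $\eps$ there is a smooth function $G$ on $\{y\ge\vp(s)\}$, $1$-periodic in $s$, such that
\[
 G_s=\tfrac12\sigma^2G_{yy},\qquad G(s,\vp(s))=0,\qquad |G-y|\le\eps,\qquad \tfrac12\le G_y\le2 .
\]
The function $m(s)=G_y(s,\vp(s))$ satisfies $\int_0^1m=1$ and
\[
 m(s)=1\pm\eps\operatorname{Re}(\mu e^{2\pi is})+O(\eps^2),\qquad \mu=(1+i)\sqrt{2\pi}/\sigma .
\]
\end{lemma}

\begin{proof}
Let $H$ be the bounded solution of $H_s=\frac12\sigma^2H_{yy}$ in $\{y>\vp(s)\}$ with boundary values $\vp$. It is given by the Feynman--Kac formula, is periodic, and satisfies $|H|\le\eps$. Put $G=y-H$.

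The function $H\mp\eps\operatorname{Re}e^{2\pi is-\mu y}$ is a bounded solution of the same equation, and its boundary values are $O(\eps^2)$ in every $C^k$ norm. By the maximum principle and the Schauder estimates, it is $O(\eps^2)$ in $C^1$. This gives the bounds on $G_y$ and the expansion of $m$.

Finally, $\frac{d}{ds}\int_{\vp(s)}^YG\,dy=\frac12\sigma^2(G_y(s,Y)-m(s))$, so $\int_0^1m=\int_0^1G_y(s,Y)\,ds$. The right-hand side tends to $1$ as $Y\to\infty$, by the interior gradient estimate for $H$.
\end{proof}

Fix $\eps\le1/20$ so small that the lemma applies to $\sigma_2$ and $\sigma_3$, and that the resulting functions $m_2$ and $m_3$ differ. This is the only use of the hypothesis $\sigma_2\ne\sigma_3$. By the Cauchy--Schwarz inequality, $\int_0^1\sqrt{m_2m_3}<1$. Set
\[
 \psi_2=\tfrac12\log(m_3/m_2)+\lambda,\qquad \psi_3=\tfrac12\log(m_2/m_3)+\lambda .
\]
Then $\psi_2+\psi_3=2\lambda$, and we can fix $\lambda>0$ and $\kappa\in(0,1)$ so small that
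\begin{equation}\label{equ:theta}
 \theta:=(1+\kappa)^2\max_\alpha\int_0^1m_\alpha e^{\psi_\alpha}<1 .
\end{equation}

Let $q\ge4$ be a large even integer. Put $Q=q^2$ and $r_j=q^{-j}$, and define
\[
 \gamma(t)=\sum_{j\ge0}r_j\vp(Q^jt),\qquad \gamma_n(t)=\sum_{0\le j\le n}r_j\vp(Q^jt).
\]
Summing geometric series, we obtain, for every $q$,
\begin{equation}\label{equ:gamma}
 |\gamma-\gamma_{j-1}|\le r_j/10,\qquad |\gamma_{j-1}'|\le1/r_{j-1},\qquad |\gamma(t)-\gamma(s)|\le|t-s|^{1/2}.
\end{equation}
For the last bound, split the series at the index $j$ with $r_j^2\le|t-s|<r_{j-1}^2$.

A \emph{cell of level} $n$ is an interval $I=[t_I,t_I+r_n^2)$ with $t_I\in r_n^2\mathbb Z$. Its \emph{children} are the $Q$ cells of level $n+1$ inside it. Its neighbors of level $n$ are $I^-$, on the left, and $I^+$, on the right. We use two elementary facts about a $1$-periodic Lipschitz function $F$. First,
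\begin{equation}\label{equ:dist}
 \sum_{j<n}|F(Q^jt)-F(Q^jt')|\le \operatorname{Lip}(F)\qquad\text{if }|t-t'|\le2r_n^2 .
\end{equation}
Second, if $F\ge0$ and $A$ is a cell of level $i\le n$, then
\begin{equation}\label{equ:transfer}
 r_i^{-2}\int_A\prod_{j=i}^{n-1}F(Q^jt)\,dt\le\Big(\int_0^1F+\frac{\operatorname{Lip}(F)}Q\Big)^{n-i}.
\end{equation}
This follows by induction from the identity
\[
 \int_0^1F(s)\Phi(Qs)\,ds=\int_0^1\frac1Q\sum_{a=0}^{Q-1}F\Big(\frac{s+a}Q\Big)\Phi(s)\,ds,
\]
valid for $1$-periodic $\Phi$. We take $q$ so large that, for $F=m_\alpha e^{\psi_\alpha}$, the bracket in \eqref{equ:transfer} is at most $(1+\kappa)\int_0^1F$.

\subsection{A product bound for hitting times}
Fix $\alpha$, and write $\sigma,G,m,\sL$ for the corresponding objects. Let $X_t=x_0+\sigma W_{t-t_0}$ with $x_0>\gamma(t_0)$, and let $\zeta$ be the first time at which $X$ meets $\gamma$. We call $(t_0,x_0)$ the \emph{pole}. Let $\rho(t,\cdot)$ be the density of $X_t$ on $\{\zeta>t\}$, extended by zero to the whole plane.

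Away from the pole, $\rho$ is continuous, because every point of a $\frac12$-H\"older curve is regular. It solves $\rho_t=\frac12\sigma^2\rho_{xx}$ to the right of $\gamma$. By It\^o's formula, it is a distributional subsolution of this equation across $\gamma$.

For a time $t_*$, consider the boxes
\[
 D_j=\{(t,x):\ t_*-R^2r_j^2\le t\le t_*,\ \ \gamma(t)<x\le\gamma_{j-1}(t)+Rr_j\}.
\]

\begin{lemma}\label{lem:prod}
There is $R\ge5$ such that, for all large $q$, the following holds. If $i\le n$ and the pole is not in $D_i$, then
\[
 \sup_{D_n}\rho\le 2(R+1)\,\frac{r_n}{r_i}\,\prod_{j=i}^{n-1}\big[(1+\kappa)m(Q^jt_*)\big]\ \sup_{D_i}\rho .
\]
\end{lemma}

\begin{proof}
We prove by induction on $j\ge i$ that
\begin{equation}\label{equ:ind}
 \rho\le c_j\big(x-\gamma_{j-1}(t)+r_j\big)\quad\text{on }D_j,
\end{equation}
where $c_i=2r_i^{-1}\sup_{D_i}\rho$ and $c_{j+1}=(1+\kappa)m(Q^jt_*)c_j$. We may assume that $c_i>0$. The case $j=i$ follows from \eqref{equ:gamma}. In this proof, constants do not depend on $R$ or $q$.

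Assume \eqref{equ:ind}, and put $s=Q^jt$, $s_*=Q^jt_*$, $s_0=s_*-R^2$ and $y=(x-\gamma_{j-1}(t))/r_j$. The function $w=\rho/(c_jr_j)$ satisfies $w\le y+1$ and
\[
 \mathcal Pw:=w_s-\tfrac12\sigma^2w_{yy}-\beta(s)w_y=0,\qquad |\beta|=r_j|\gamma_{j-1}'|\le1/q.
\]
It vanishes on a curve which lies within $1/(10q)$ of $\vp$. Define
\[
 \hat G(s,y)=G(s,y+1/q),\qquad \tilde G=\hat G-a\hat G^2,\qquad a=8/(\sigma^2q).
\]
On the closed box, $\hat G$ is positive and at most $R+1$. If $q$ is large in terms of $R$, then $2a\hat G\le\frac12$, $\tilde G\ge y-1$ and $\tilde G_y\ge\frac14$. Moreover,
\[
 \mathcal P\tilde G=-(1-2a\hat G)\beta\hat G_y+a\sigma^2\hat G_y^2\ge-2/q+a\sigma^2/4=0 .
\]

Let $F(s,v)=\operatorname{erf}\big(v/\sqrt{\sigma^2(s-s_0)/8}\big)$. For $v\ge0$ it is increasing and concave in $v$, and $F_s=\frac{\sigma^2}{32}F_{vv}$. Hence $\Psi=F(s,\tilde G)$ satisfies
\[
 \mathcal P\Psi=F_v\,\mathcal P\tilde G+\big(\tfrac1{32}-\tfrac12\tilde G_y^2\big)\sigma^2F_{vv}\ge0 .
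\]
We have $\Psi=1$ at $s=s_0$, and $\Psi\ge c$ at $y=R$. Since $w\le\tilde G+2$, the maximum principle gives $w\le\tilde G+C\Psi$ on the box. For $s\ge s_*-R^2/2$ we have $\Psi\le C\hat G/R$, so $w\le(1+C/R)\hat G$ there.

On $D_{j+1}$ we have $|s-s_*|\le R^2/Q$ and $y-\vp(s)\le R/q$. Therefore
\[
 \hat G\le\big(m(s_*)+CR^2/q\big)\big(y-\vp(s)+1/q\big),
\]
and the last factor equals $(x-\gamma_j(t)+r_{j+1})/r_j$. Taking first $R$ and then $q$ large, we obtain \eqref{equ:ind} for $j+1$.
\end{proof}

For a cell $A$ of level $i$, put
\[
 A^*=\{(t,x):\operatorname{dist}(t,A)\le2R^2r_i^2,\ |x-\gamma(t)|\le2Rr_i\},\qquad \mu(A)=r_i^{-2}\iint_{A^*}\rho .
\]

\begin{lemma}\label{lem:hit}
For each $i$, the sum of $\mu(A)$ over the cells of level $i$ is at most $C$. If the pole is not in $A^*$ and $J\subseteq A$ is a cell of level $n$, then
\[
 \PP[\zeta\in J]\le C\mu(A)\,(1+\kappa)^{n-i}\,r_i^{-2}\int_J\prod_{j=i}^{n-1}m(Q^jt)\,dt .
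\]
\end{lemma}

\begin{proof}
From any point within $2Rr_i$ of the curve, $X$ meets the curve within time $r_i^2$ with probability at least $c$, by \eqref{equ:gamma}. By the Markov property, the expected time that $X$ spends at such points before $\zeta$ is at most $Cr_i^2$. Since the sets $A^*$ have bounded overlap, the first claim follows.

Put $t_*=t_J+2r_n^2$. Take a smooth $\phi\ge0$ which equals $1$ on $J\times\{|x-\gamma(t_J)|\le r_n\}$, is supported in $(t_J-r_n^2,t_*)\times\{|x-\gamma(t_J)|<2r_n\}$, and satisfies $|\sL\phi|\le Cr_n^{-2}$. The part of its support to the right of $\gamma$ lies in $D_n$. It\^o's formula gives
\[
 \PP[\zeta\in J]\le\EE[\phi(\zeta,X_\zeta)]=\iint\rho\,\sL\phi\le Cr_n\sup_{D_n}\rho .
\]
The mean value inequality for subsolutions gives $\sup_{D_i}\rho\le C\mu(A)/r_i$. Now apply Lemma \ref{lem:prod}, and use \eqref{equ:dist} with $F=\log m$ to replace $t_*$ by an arbitrary $t\in J$.
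\end{proof}

\subsection{Two caloric functions with no common Fatou point}
For $k\ge1$, the interval $[Q^{-k},Q^{1-k})$ is called the $k$-th \emph{epoch}. A cell $I\subset(0,1)$ of level $n$ lies in a single epoch, say the $k$-th, and $k\le n$. Its \emph{height} is $h(I)=2k-n$, so that $h(I)\le k\le n$. Cells of height $0$ are called \emph{terminal}. At time $t$, their spatial scale $r_{2k}$ satisfies $r_{2k}\le t<Qr_{2k}$. This will be the width of the front.

\begin{definition}
A cell $I$ of level $n$ and height $h\ge1$ is $\alpha$-\textbf{active} if there is $t\in I\cup I^+$ such that
\[
 \sum_{j=n-p}^{n-1}\psi_\alpha(Q^jt)\ge0\qquad\text{for all }1\le p\le\lceil\sqrt h\,\rceil .
\]
It is \textbf{active} if it is $\alpha$-active for some $\alpha$.
\end{definition}

Active cells are frequent above every point, in the following sense.

\begin{lemma}\label{lem:freq}
There is $\delta>0$, independent of $q$, with the following property. Let $I=I_i\supset I_{i+1}\supset\dots\supset I_{i+h}$ be cells, indexed by their levels, with $t_I\ge2r_i^2$ and $I_{i+h}$ terminal. For any $h_0\ge1$, the number of $n\in[i,i+h)$ such that $I_n^-$ is active and has height at least $h_0$ is at least
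\[
 \delta h-\sqrt{h+2}-1-h_0 .
\]
\end{lemma}

\begin{proof}
Pick $t\in I_{i+h}$. Since $\psi_2+\psi_3=2\lambda$, there is an $\alpha$ for which the sums $S_n=\sum_{j=i}^{n-1}\psi_\alpha(Q^jt)$ satisfy $S_{i+h}\ge\lambda h$. Call $n>i$ a record if $S_n\ge S_{n'}$ for all $n'\in[i,n)$. The running maximum increases only at records, and by at most $\|\psi_\alpha\|_\infty$ each time. So there are at least $\delta h$ records, where $\delta=\lambda/\max_\alpha\|\psi_\alpha\|_\infty$.

The height of $I_n^-$ is $i+h-n$ or $i+h-n+2$. Hence every record with $\lceil\sqrt{h+2}\,\rceil\le n-i\le h-h_0$ has the required property.
\end{proof}

On the other hand, by \eqref{equ:theta}, the $\alpha$-active cells are sparse for the $\sigma_\alpha$-Brownian motion. We use this to make a single bounded function oscillate in all of them.

Let $\ell\ge2$. For a cell $I$ of level $n$, let $P(I)$ be the cell of level $n+\ell$ which starts at the midpoint of $I$. Let $P'(I)$ be the child of $P(I)$ which starts at the midpoint of $P(I)$, and let $P''(I)$ be the child of $P'(I)$ which starts at the midpoint of $P'(I)$.

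Define $e^\alpha:(0,\infty)\to\{-1,0,1\}$ as follows. If $t\in P(I)$ for some $\alpha$-active $I$, take the one of highest level, and set $e^\alpha(t)=1$ if $t\in P'(I)$ and $e^\alpha(t)=-1$ otherwise. If there is no such $I$, set $e^\alpha(t)=0$. For $t>0$ and $x>\gamma(t)$, put
\[
 v^\alpha_+(t,x)=\EE[e^\alpha(\zeta)],
\]
where $\zeta$ is the hitting time of the $\sigma_\alpha$-Brownian motion with pole $(t,x)$. Then $|v_+^\alpha|\le1$ and $\sL_\alpha v^\alpha_+=0$. By \eqref{equ:gamma} and the interior estimates for the heat equation \cite[\S2.3]{Eva98},
\begin{equation}\label{equ:analytic}
 |\partial_x^pv_+^\alpha(t,\gamma(t)+z)|\le C^{p+1}p!\,z^{-p},\qquad p\ge0,\ z>0 .
\end{equation}

\begin{proposition}\label{pro:osc}
One can choose $q$, and then $\ell$, so that the following holds. If $I$ is $\alpha$-active of level $n$ and $t\in P''(I)$, then
\[
 v_+^\alpha(t,\gamma(t)+z_1)\ge\tfrac12,\qquad v_+^\alpha(t,\gamma(t)+z_2)\le-\tfrac12,
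\]
where $z_1=q^{-1/2}r_{n+\ell+1}$ and $z_2=q^{-1/2}r_{n+\ell}$.
\end{proposition}

\begin{proof}
For the pole $(t,\gamma(t)+z)$, the laws of $(\zeta-t)/z^2$ are tight in $(0,\infty)$, uniformly in $t$, $z$ and $q$. Indeed, by \eqref{equ:gamma}, this ratio is bounded below and above by the hitting times of the curves $\sqrt s$ and $-\sqrt s$ by a process distributed as $1+\sigma_\alpha W_s$. Both are positive and finite almost surely.

After time $t$, the interval $P'(I)$ lasts at least $qz_1^2/4$ and at most $z_2^2/q$, while $P(I)$ lasts at least $qz_2^2/4$. So, for large $q$,
\[
 \PP[\zeta\in P'(I)]\ge\tfrac78\ \text{ if }z=z_1,\qquad \PP[\zeta\in P(I)\setminus P'(I)]\ge\tfrac78\ \text{ if }z=z_2 .
\]
We fix such a $q>4R^2$. It remains to show, for both poles, that $\PP[\zeta\in\mathcal B]\le\frac18$, where $\mathcal B$ is the union of the sets $P(I)\cap P(J)$ over all $\alpha$-active $J$ of level $j>n$. The constants below do not depend on $\ell$.

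If $n<j<n+\ell$, the only cell of level $j$ which meets $P(I)$ starts at the same point as $P(I)$, and its midpoint lies beyond $P(I)$. Thus only cells $J\subseteq P(I)$, with $j\ge n+\ell$, contribute to $\mathcal B$. Put $i_0=n+\ell+2$. Since $z_2\ge z_1>2Rr_{i_0}$, Lemma \ref{lem:hit} applies to every cell $A$ of level at least $i_0$. Recall also that $(1+\kappa)m_\alpha\le4$.

There are $1+Q$ cells $J\subseteq P(I)$ of level $j<i_0$. For each of them, Lemma \ref{lem:hit} with $i=i_0$ gives $\PP[\zeta\in P(J)]\le C(4/Q)^{\ell-2}$.

Now let $j\ge i_0$, and let $h_j\ge1$ be the height of the cells of level $j$ in $I$. Put $p_j=\min(j-i_0,\lceil\sqrt{h_j}\,\rceil)$ and $i=j-p_j$. If $J$ is $\alpha$-active, then by \eqref{equ:dist},
\[
 \sum_{j'=i}^{j-1}\psi_\alpha(Q^{j'}s)\ge-C\qquad\text{for all }s\in J .
\]
Let $A\supseteq J$ have level $i$. Lemma \ref{lem:hit}, applied to $P(J)$, and \eqref{equ:dist} give
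\[
 \PP[\zeta\in P(J)]\le C\Big(\frac4Q\Big)^{\ell}\mu(A)(1+\kappa)^{p_j}\,r_i^{-2}\int_J\prod_{j'=i}^{j-1}(m_\alpha e^{\psi_\alpha})(Q^{j'}s)\,ds .
\]
Sum over the $\alpha$-active $J\subseteq A$ using \eqref{equ:transfer} and \eqref{equ:theta}, and then sum over $A$. The result is at most $C(4/Q)^\ell\theta^{p_j}$. Finally,
\[
 \sum_j\theta^{p_j}\le\sum_{p\ge0}\theta^p+\sum_{h\ge1}\theta^{\sqrt h}<\infty .
\]
Hence $\PP[\zeta\in\mathcal B]\le C(4/Q)^\ell$, which is at most $\frac18$ for large $\ell$.
\end{proof}

The reflected construction, with its own active cells, gives functions $v^\alpha_-$ on $\{x<\gamma(t)\}$. We now join the two sides. Let $\varrho$ be a smooth probability density supported in $[0,1]$. For $0<t\le1$, put $\bar\gamma(t)=\int\gamma(t+t^2s)\varrho(s)\,ds$. This function is smooth, and \eqref{equ:gamma} gives $|\bar\gamma-\gamma|\le t$ and $|\bar\gamma'|\le C/t$. Set
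\[
 \chi_\pm(t,x)=\chi\Big(\pm\frac{x-\bar\gamma(t)}t-1\Big),\qquad u^\alpha=\chi_+v^\alpha_++\chi_-v^\alpha_-,\qquad S^\alpha=-\sL_\alpha u^\alpha .
\]
The cutoff $\chi_\pm$ vanishes where $\pm(x-\gamma(t))\le t$ and equals $1$ where $\pm(x-\gamma(t))\ge4t$. So $u^\alpha$ is smooth, and \eqref{equ:analytic} gives
\begin{equation}\label{equ:S}
 |u^\alpha|\le1,\qquad |u^\alpha_x|\le C/t,\qquad |S^\alpha|\le Ct^{-2}\,\one_{\{|x-\gamma(t)|\le4t\}} .
\end{equation}

\subsection{Repulsion from the front}\label{sse:repel}
For $B>0$ and $z'=(z^2,z^3)$, define
\[
 \Theta(t,x,z')=B\,(\chi_+-\chi_-)(t,x)\,\big(1-\chi(|x|/2)\big)\,|z'|\,\chi(t^{1/4}|z'|),
\]
and put $b=\Theta(t,x,u^2_x,u^3_x)$. This drift is smooth, satisfies $|b|\le CB/t$, and points away from $\gamma$. Let $Z$ solve
\[
 dZ_s=b(s,Z_s)\,ds+\sigma_1\,dW_s,
\]
starting to the right of $\gamma$ at some time $t>0$. From now on, $\zeta$ is the first time at which $Z$ meets $\gamma$.

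For a cell $I$ of level $n$ with $s_I:=t_{I^-}\ge t$, define the weight
\[
 M_I=\one_{\{\zeta>s_I\}}\exp\Big(-\frac{Z_{s_I}-\gamma(s_I)}{r_n}\Big)\le1 .
\]
Put $\Xi=\sigma_1r_n^{-1}\max_{0\le s\le2r_n^2}|W_{s_I+s}-W_{s_I}|$. Its law depends only on $\sigma_1$. Since $b\ge0$ along the path until $\zeta$, \eqref{equ:gamma} shows that
\begin{equation}\label{equ:lower}
 Z_s-\gamma(s)\ge Z_{s_I}-\gamma(s_I)-(\Xi+2)r_n,\qquad s_I\le s\le\zeta\wedge(s_I+2r_n^2).
\end{equation}
If $I'$ is a child of $I$, then $s_I<s_{I'}<s_I+2r_n^2$. Since $q\ge2$, \eqref{equ:lower} gives $M_{I'}\le e^{\Xi+2}M_IM_{I'}^{1/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{equ:CS}
 \EE[M_{I'}\mid\sF_{s_I}]\le\Lambda M_I\,\EE[M_{I'}\mid\sF_{s_I}]^{1/2},\qquad \Lambda:=\EE[e^{2\Xi+4}]^{1/2}.
\end{equation}
Fix $\eta\in(0,1)$ with
\begin{equation}\label{equ:eta}
 Q\Lambda\,\eta^{\delta/4}\le\tfrac12 .
\end{equation}

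\begin{lemma}\label{lem:push}
There are $B$ and $h_0$ such that $\EE[M_{I'}\mid\sF_{s_I}]\le\eta$ whenever $I'$ is a child of $I$ and $I^-$ is active and has height at least $h_0$.
\end{lemma}

\begin{proof}
By the Markov property, we may start $Z$ at time $s_I$, at a distance $z>0$ from the curve. We measure space in units of $r_n$, and time from $s_I$ in units of $r_n^2$. The window $V=P''(I^-)$ has the fixed length $Q^{-\ell-2}$, and it ends before $s'=s_{I'}\le2$. Let $D_s=\int_0^sb(u,Z_u)\,du$. For $s\le\zeta\wedge2$,
\[
 |Z_s-\gamma(s)-z-D_s|\le\Xi+2 .
\]
Choose $K\ge2$ with $\PP[\Xi>K]+e^{2-K}\le\eta/2$. It is enough to show that the event
\[
 \mathcal E=\{\zeta>s',\ \Xi\le K,\ z+D_{s'}<2K\}
\]
has probability at most $\eta/2$. On $\mathcal E$ we have $0<Z_s-\gamma(s)\le K':=3K+2$ for all $s\in V$.

\emph{The drift is large on most of the window.} Let $I^-$ be $\alpha$-active, and let $0<\nu<z_1$, where $z_1$ and $z_2$ are now fixed numbers in $(0,1)$. By \eqref{equ:analytic}, the functions $y\mapsto v_+^\alpha(s,\gamma(s)+y)$ extend holomorphically to a fixed connected neighborhood of $[\nu,K']$, with a uniform bound. For $s\in V$, each has oscillation at least $1$ on $[\nu,K']$, by Proposition \ref{pro:osc}. There is therefore $c_\nu>0$, independent of $I$ and $s$, such that
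\[
 \big|\{y\in[\nu,K']:\ |\partial_xv_+^\alpha(s,\gamma(s)+y)|<c_\nu\}\big|\le\nu .
\]
Otherwise, Montel's theorem would give a nonconstant holomorphic limit whose derivative vanishes on a set of positive length.

If $h_0$ is large in terms of $\nu$ and $K$, the cutoffs play no role at the remaining points. To see this, return to the original units, and let $k$ and $h$ be the epoch and the height of $I^-$, so that $n\ge k\ge h\ge h_0$. For $t\in I^-$,
\[
 4t<4Qq^{-h}r_n<\nu r_n,\qquad K'r_n\le1,\qquad t^{1/4}c_\nu/r_n\ge c_\nu q^{k/2}\ge2 .
\]
Hence, in the rescaled units, the set
\[
 F=\{(s,x):\ s\in V,\ 0<x-\gamma(s)\le K',\ b(s,x)<Bc_\nu\}
\]
has measure at most $2\nu$.

\emph{The path spends little time in $F$.} Let $\tilde D$ be the process $D$ stopped at $\zeta$ or on reaching $2K$. Put $\tilde Z=Z_0+\sigma_1W+\tilde D$, so that $\tilde Z=Z$ on $[0,s']$ on the event $\mathcal E$. For $\Phi\in C_c^\infty$, let $U$ be the bounded solution of $\sL_1U=-\Phi$ with $U(2,\cdot)=0$. The heat kernel and its spatial derivative belong to $L^{4/3}((0,2)\times\R)$, so $|U|+|U_x|\le C\|\Phi\|_{L^4}$. It\^o's formula gives
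\[
 \EE\int_0^2\Phi(s,\tilde Z_s)\,ds=U(0,Z_0)+\EE\int_0^2U_x\,d\tilde D\le C(1+K)\|\Phi\|_{L^4}.
\]
By approximation, the expected time that $(s,\tilde Z_s)$ spends in $F$ is at most $C(1+K)\nu^{1/4}$. The constant does not depend on $B$.

Choose $\nu$ so that this time exceeds $|V|/2$ with probability at most $\eta/2$. On the rest of $\mathcal E$ we have $D_{s'}\ge Bc_\nu|V|/2$, which is impossible once $B\ge4K/(c_\nu|V|)$.
\end{proof}

Fix these $B$ and $h_0$. Let $I$ have height $h\ge0$ and $s_I\ge t$, and let $J\subseteq I$ be terminal. Apply \eqref{equ:CS} along the chain of cells from $I$ to $J$. Each of the $h$ steps costs at most a factor $\Lambda$. By Lemmas \ref{lem:freq} and \ref{lem:push}, at least $\delta h/2-C$ of them also gain a factor $\eta^{1/2}$. There are $Q^h$ choices of $J$, so \eqref{equ:eta} gives
\begin{equation}\label{equ:sum}
 \sum_{J\subseteq I\text{ terminal}}\EE[M_J]\le C\,2^{-h(I)}\,\EE[M_I].
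\end{equation}

\begin{proposition}\label{pro:avoid}
There are $k_1$ and $R_0$ such that, with $T_1=Q^{-k_1}$, the following holds. If $0<t\le T_1/2$ and $Z_t=\gamma(t)+R_0t$, then
\[
 \PP\big[\zeta>T_1,\ Z_{T_1}>\gamma(T_1)+T_1\big]\ge\tfrac34 .
\]
\end{proposition}

\begin{proof}
The terminal cells partition $(0,T_1)$. Those with $s_J<t$ end before $t+8t^2$, if $k_1$ is large. Since $b\ge0$ until $\zeta$, we have $\PP[\zeta\le t+8t^2]\to0$ as $R_0\to\infty$, uniformly in $t$.

Let $J$ be a terminal cell of level $n$ with $s_J\ge t$. By \eqref{equ:lower}, the probability that $Z_s-\gamma(s)\le Qr_n$ at some time $s\le\zeta$ in the closure of $J$ is at most $C\EE[M_J]$. For the last such cell, $Qr_n=T_1$. It is therefore enough to make $\sum_J\EE[M_J]$ small, where the sum runs over the terminal cells $J\subset(0,T_1)$ with $s_J\ge t$.

Call a cell $I\subset(0,T_1)$ admissible if $s_I\ge t$ and $h(I)\ge0$. Each $J$ in the sum lies in a maximal admissible cell $I$. Let $j$ be the level of $I$, and let $k$ be the epoch of $t$. Then $k_1<j\le2k$. The parent $\hat I$ of $I$ satisfies $s_{\hat I}<t$, so
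\[
 t\le s_I<t_I<t+2Qr_j^2 .
\]
This has three consequences. There are at most $2Q$ maximal cells of each level. Next, $t_I<Q^{2-\min(k,j)}$, so $h(I)\ge\min(j,2k-j)-2$. Finally, the argument for \eqref{equ:lower}, applied on $[t,s_I]$, and the bound $t\ge r_{2k}$ give
\[
 \EE[M_I]\le C\exp(-R_0t/r_j)\le C\exp(-R_0q^{-(2k-j)}).
\]
Together with \eqref{equ:sum}, these facts yield
\[
 \sum_J\EE[M_J]\le C2^{-k_1}+C\sum_{p\ge0}2^{-p}\exp(-R_0q^{-p}).
\]
The constants do not depend on $t$, $k_1$ or $R_0$. The right-hand side is as small as we wish when $k_1$ and $R_0$ are large.
\end{proof}

\subsection{Conclusion of the proof}\label{sse:concl}
Let $g_0$ be smooth and nondecreasing, with $g_0=0$ for $x\le\gamma(T_1)-T_1$ and $g_0=1$ for $x\ge\gamma(T_1)+T_1$. Let $u^1$ be the bounded solution of the linear problem
\[
 \sL_1u^1+b\,u^1_x=0\quad\text{on }(0,T_1)\times\R,\qquad u^1(T_1,\cdot)=g_0 .
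\]
It is smooth and nondecreasing in $x$, and $u^1(t,x)=\EE[g_0(Z_{T_1})\mid Z_t=x]\in[0,1]$. Proposition \ref{pro:avoid} and its reflection give \eqref{equ:jump} for $t\le T_1/2$.

Put $T=T_1/4$. The function $w=u^1_x\ge0$ solves $\sL_1w+(bw)_x=0$. For $t\le T$ and $t'=t+t^2$, \eqref{equ:jump} shows that $w(t',\cdot)$ has mass at least $\frac12$ within distance $R_0t'$ of $\gamma(t')$. After rescaling space by $t$ and time by $t^2$, the coefficient $b$ is bounded on this time interval, uniformly in $t$.

By Aronson's theorem \cite{Aro68}, the fundamental solution of a uniformly parabolic equation in divergence form with bounded coefficients has a Gaussian lower bound on bounded time intervals. Its constants depend only on the ellipticity, the bounds on the coefficients and the length of the interval. Hence there is $c_0>0$ such that
\begin{equation}\label{equ:core}
 u^1_x(t,x)\ge c_0/t\qquad\text{if }|x-\gamma(t)|\le4t,\quad 0<t\le T .
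\end{equation}

Now set $u=(u^1,u^2,u^3)$ and $g=u(T,\cdot)$, and define
\begin{align*}
 f^1(t,x,y,z)&=z^1\,\Theta(t,x,z^2,z^3),\\
 f^\alpha(t,x,y,z)&=S^\alpha(t,x)\,\chi(2tz^1/c_0)\,\big(1-\chi(|y^\alpha|)\big).
\end{align*}
For $z$ in a bounded set, $f$ vanishes when $t$ is small. So $f$ is smooth up to $t=0$. The bound on $f^1$ in \eqref{equ:struct} is immediate. The bound on $f^\alpha$ follows from \eqref{equ:S}, since $f^\alpha\neq0$ forces $z^1\ge c_0/(2t)$.

By \eqref{equ:S} and \eqref{equ:core}, we have $f^\alpha(t,x,u,u_x)=S^\alpha$. Thus $u$ solves \eqref{equ:sys}. Also by \eqref{equ:core},
\[
 \int_0^T\int_{|x-\gamma(t)|\le4t}|u^1_x|^2\,dx\,dt\ge\int_0^T\frac{8c_0^2}{t}\,dt=\infty .
\]

It remains to prove uniqueness. Let $\tilde u$ be a weak solution on $[t_0,T]$, where $t_0>0$. The functions $f^\alpha$ are bounded there, so Duhamel's formula shows that $\tilde u^2_x$ and $\tilde u^3_x$ are bounded. Since $u^1_x$ is bounded too,
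\[
 |f(t,x,\tilde u,\tilde u_x)-f(t,x,u,u_x)|\le C(t_0)\,\one_{\{|x|\le5\}}\big(|\tilde u-u|+|\tilde u_x-u_x|\big).
\]
The right-hand side is square integrable. The energy estimate for the heat equation and Gronwall's inequality give $\tilde u=u$. In particular, a weak solution on $[0,T]$ would coincide with $u$, whose local energy is infinite. This proves (1) and (2) for $N=3$. \qed

\section{Additional proofs}

\subsection{Proof of Theorem \ref{thm:main} for two equations}
After rescaling $x$, we may assume that $\sigma_2=1$ and $\sigma_1\le1$. We repeat Section 3 with the single index $\alpha=2$. When $\sigma_1$ is small, the motion of the curve does the work of the missing function.

Fix $\eps\le1/20$ so that Lemma \ref{lem:cell} holds for $\sigma=1$. Let $E$ be the set of points within $1/100$ of a maximum point of $\vp$. Take a smooth $1$-periodic $\psi_2$ with values in $[-1,1]$, equal to $1$ on $E$ and to $-1$ at distance at least $1/100$ from $E$. Then
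\[
 \int_0^1m_2e^{\psi_2}\le2\,(0.04\,e+e^{-1})<1,
\]
so \eqref{equ:theta} holds for small $\kappa$. Apart from Lemma \ref{lem:freq}, Section 3 used nothing else about the functions $\psi_\alpha$. That lemma served only to prove \eqref{equ:sum}, which we now prove again.

Take $\delta=1/4$. Let $\Lambda$ have its value for $\sigma_1=1$, which bounds its value for $\sigma_1\le1$. Put $\eta=(2Q\Lambda)^{-4/\delta}$, so that \eqref{equ:eta} holds. Let $I'$ be a child of a cell $I$ of level $n$. We claim that, for $q$ large and then $\sigma_1$ small,
\begin{equation}\label{equ:shelter}
 \EE[M_{I'}\mid\sF_{s_I}]\le\eta\qquad\text{if }Q^nt'\notin E\text{ for some }t'\in I'.
\end{equation}

Write $s'=s_{I'}$. Since $|Q^nt'-Q^ns'|\le2/Q$, we have $\vp(Q^ns')\le\eps-c_1$ for large $q$, where $c_1>0$ does not depend on $q$. On the other hand, $\vp(Q^ns'')=\eps$ for some $s''\in[s_I,s']$. By \eqref{equ:gamma},
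\[
 \gamma(s'')-\gamma(s')\ge(c_1-3/q)\,r_n\ge c_1r_n/2 .
\]
On $\{\zeta>s'\}$ we have $Z_{s''}>\gamma(s'')$, and the drift is nonnegative. So $Z_{s'}-\gamma(s')\ge(c_1/2-2\Xi)r_n$ on that event, and
\[
 \EE[M_{I'}\mid\sF_{s_I}]\le e^{-c_1q/4}+\PP[\Xi>c_1/8].
\]
Since $\eta$ is a constant multiple of a fixed power of $q$, the first term is at most $\eta/2$ for large $q$. None of the conditions on $q$ involves $\sigma_1$, so $q$ can be fixed as an absolute constant. The second term is then at most $\eta/2$ when $\sigma_1$ is below an absolute constant $c_*$. This proves \eqref{equ:shelter}.

Now consider a chain $I_i\supset\dots\supset I_{i+h}$ as in Lemma \ref{lem:freq}, and let $t'\in I_{i+h}$. If $Q^nt'\notin E$ for at least $h/4$ of the levels $n\in[i,i+h)$, then \eqref{equ:shelter} applies at those steps. Otherwise,
\[
 \sum_{n=i}^{i+h-1}\psi_2(Q^nt')\ge h/2,
\]
and the proof of Lemma \ref{lem:freq} gives at least $h/2-\sqrt{h+2}-1-h_0$ steps at which Lemma \ref{lem:push} applies. In both cases, at least $\delta h/2-C$ steps gain the factor $\eta^{1/2}$. So \eqref{equ:sum} holds, and the rest of the proof is unchanged. \qed

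\subsection{Proof of Theorem \ref{thm:common} and of Theorem \ref{thm:main}(3)}\label{sse:common}
We use two results of \cite{XZ18}. By \cite[Proposition 2.11]{XZ18}, for each bound on $|y|$, all generators which satisfy (BF) with a given constant share a Lyapunov function. This is an $h\in C^2(\R^N)$ such that, for a constant $k$,
\begin{equation}\label{equ:lyap}
 \tfrac12D^2h(y):(za_1z^\top)-Dh(y)f(t,x,y,z)\ge|z|^2-k .
\end{equation}
By \cite[Theorem 2.5]{XZ18}, uniformly bounded continuous Markovian solutions are then uniformly locally H\"older continuous on $[0,T]\times\R^d$, provided that they have a common locally H\"older terminal value and their generators have a common quadratic bound.

Let $u$ be a classical solution. Let $u_n$ equal $u$ on $[1/n,T]$ and solve the heat equation on $[0,1/n]$. It is a Markovian solution for the generator $\one_{\{t\ge1/n\}}f$. This generator satisfies \eqref{equ:lyap}, because both $f$ and $0$ do. The uniform H\"older bound on $u_n$ passes to $u$.

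Also, \eqref{equ:lyap} gives $(\partial_t+\frac12a_1:D^2)h(u)\ge|Du|^2-k$. Integrating against a spatial cutoff shows that $Du\in L^2_{loc}([0,T]\times\R^d)$. This proves Theorem \ref{thm:common}.

For Theorem \ref{thm:main}(3), it is now enough to show that the local smooth solution exists on all of $(0,T]$. By \eqref{equ:struct} and the maximum principle, $|u^1|\le1$ and $|u^\alpha|\le2$ for $\alpha\ge2$. On $[t_0,T]$ with $t_0>0$, the functions $f^\alpha$ are bounded, and hence so are the derivatives $u^\alpha_x$. Then $u^1$ solves a linear equation with bounded drift, so $u^1_x$ is bounded too. Thus the solution continues down to every $t_0>0$. \qed

\subsection{Proof of Corollary \ref{cor:char}}
Equal matrices are regular by Theorem \ref{thm:common}. If the matrices are not all equal, label them so that $a_2\ne a_3$, and choose a unit vector $e$ with $e\cdot a_2e\ne e\cdot a_3e$. Apply Theorem \ref{thm:main} with $\sigma_i^2=e\cdot a_ie$ for $i\le3$.

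Put $U^i(t,x)=u^i(t,e\cdot x)$ for $i\le3$, and $U^i=0$ for $i>3$. Then $U$ is a classical solution of \eqref{equ:sys} for the generator with components
\[
 f^i\big(t,e\cdot x,(y^1,y^2,y^3),(z^1\cdot e,z^2\cdot e,z^3\cdot e)\big),\qquad i\le3,
\]
and with all other components zero. This generator is smooth and satisfies (BF). By \eqref{equ:jump}, $U$ has no continuous extension to $t=0$. \qed

\end{document}
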